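\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Zone}{\mathsf{Z}_1}
\newcommand{\Bone}{\mathsf{B}_1}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
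\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Refine}{\textsc{Refine}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\str}{str}

\title{Minimum Homology Bases Faster Than Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum homology basis of an edge-weighted simplicial complex is a set of cycles of least total weight whose classes form a basis of the first homology group over $\ZZ$. For a graph, it is a minimum cycle basis. The best known worst-case bounds for these problems are $\Ot(m^\omega)$, due to Dhar, Natarajan and Rathod, and $O(m^\omega)$, due to Amaldi et al. Here $m$ is the number of edges and $\omega$ is the exponent of matrix multiplication.

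We give a Monte Carlo algorithm for both problems that runs in $\Ot(m^2+m(mg)^{1-1/\omega})$ time, where $g$ is the first Betti number. This is never more than $\Ot(m^{3-2/\omega})$. With the recent bound on $\omega$, the exponent drops from $9/4$ to $19/9$, and the time is $m^{2+o(1)}$ for all $g\le m^{4/5}$.

For every $g$, and without fast matrix multiplication, we also compute a minimum basis in $\Ot(Wm^2)$ time when the weights are integers between $0$ and $W$, and a $(1+\varepsilon)$-approximate basis in $\Ot(m^2/\varepsilon)$ time for arbitrary weights. For constant $W$ and constant $\varepsilon\le 1/2$, these two bounds match the worst-case size of the output up to logarithmic factors.

As a by-product, the inverse and the column rank profile of a sparse $d\times d$ matrix over $\ZZ$ can be computed in $\Ot(d^{3-2/\omega})$ time.
\end{abstract}

\section{Introduction}

A cycle basis describes all cycles of a graph by a small list of generators. Such lists are needed in circuit analysis, chemistry, timetabling and surface reconstruction, and short generators are usually preferred. The survey~\cite{survey} covers these applications and the long series of algorithms for finding a basis of minimum weight.

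In topological data analysis the graph is the $1$-skeleton of a simplicial complex, and cycles that bound are disregarded. A minimum homology basis then gives a tight loop around each one-dimensional hole. Dhar, Natarajan and Rathod~\cite{DNR} showed that such a basis can be read off from the column rank profile of one matrix, which gives an $\Ot(m^\omega)$ algorithm for a complex with $m$ edges. They also obtained a nearly quadratic algorithm for the case where the first Betti number $g$ is constant. To our knowledge, no exponent below $\omega$ was known for general inputs, even for unweighted graphs.

\paragraph{Outline and Contributions}
We give Monte Carlo algorithms with the following guarantees. Each applies to minimum cycle bases as well.
\begin{itemize}
\item For arbitrary non-negative weights, a minimum homology basis is found in time
\[
\Ot\bigl(m^2+m(mg)^{1-1/\omega}\bigr)\subseteq \Ot\bigl(m^{3-2/\omega}\bigr)
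\]
(Theorem~\ref{thm:main}). Note that $3-2/\omega<\omega$ for every $\omega>2$.
\item For weights in $\{0,1,\dots,W\}$, it is found in $\Ot(Wm^2)$ time (Theorem~\ref{thm:integer}). In particular, the unweighted problem takes $\Ot(m^2)$ time for every $g$.
\item For arbitrary non-negative weights, a basis within a factor $1+\varepsilon$ of the minimum is found in $\Ot(m^2/\varepsilon)$ time (Theorem~\ref{thm:approx}).
\end{itemize}

Section~\ref{sec:back} collects definitions and earlier results. Section~\ref{sec:matrix} gives three algorithms for sparse matrices: for the inverse, for the rank profile, and for an arbitrary column basis. They cannot be applied to the candidate cycles directly, because these cycles may be long. In Section~\ref{sec:sparse} we show that, relative to a suitable low-stretch spanning tree, a cycle has on average only polylogarithmically many coordinates that matter. Section~\ref{sec:main} combines these tools with random sampling to obtain the general algorithm, and Section~\ref{sec:quad} gives the two nearly quadratic variants. Section~\ref{sec:compare} compares running times. We do not obtain $\Ot(m^2)$ for the exact problem when both the weights and $g$ are unrestricted. Section~\ref{sec:discuss} shows what such a bound would imply.

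\section{Background and Preliminaries}\label{sec:back}

The notation $\Ot(\cdot)$ hides factors polylogarithmic in $m$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $m^{-\gamma}$, for any constant $\gamma$ fixed in advance. Our algorithms rely on polynomially many such events, so we may assume that all of them hold. A run that exceeds its time bound is stopped. Arithmetic operations and comparisons on weights take unit time.

\subsection{Cycle basis}

Let $G$ be a connected graph with $n$ vertices, a set $E$ of $m$ edges, and weights $w\colon E\to\mathbb{R}_{\ge0}$. A \emph{cycle} is an edge set in which all degrees are even. It is \emph{elementary} if it is connected and all its nonzero degrees equal two. The weight $w(C)$ of a cycle is the total weight of its edges, and the weight of a family of cycles is the total weight of its members. The cycles form a vector space $\Zone$ over $\ZZ$ of dimension $\nu=m-n+1$.

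For a spanning tree $T$ and an edge $e\notin T$, the \emph{fundamental cycle} $T[e]$ consists of $e$ and the tree path between its ends. Every cycle satisfies
\begin{equation}\label{eq:fund}
C=\sum_{e\in C\setminus T}T[e].
\end{equation}
Thus $T$ identifies $\Zone$ with $\ZZ^{E\setminus T}$, and the fundamental cycles become the unit vectors.

Horton~\cite{horton} gave the first polynomial algorithm for a minimum cycle basis, by restricting attention to a small family of candidates. Fix a shortest path tree $T_v$ for each vertex $v$, and let $\Omega$ be the family of the $n\nu$ cycles $T_v[e]$.

\begin{lemma}[Horton~\cite{horton}]\label{lem:horton}
Every cycle $C$ is a sum of members of $\Omega$ of weight at most $w(C)$.
\end{lemma}
\begin{proof}
A cycle is an edge-disjoint union of elementary ones, so assume that $C$ is elementary, and let $v$ be one of its vertices. For an edge $e=ab$ of $C\setminus T_v$, the path $C-e$ joins $a$ to $b$ through $v$. Hence $w(T_v[e])\le w(e)+\mathrm{dist}(v,a)+\mathrm{dist}(v,b)\le w(C)$. Now apply~\eqref{eq:fund} to $T_v$.
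\end{proof}

Later algorithms follow de Pina~\cite{depina} in testing independence with vectors orthogonal to the cycles already chosen; see~\cite{survey}. Amaldi et al.~\cite{amaldi} randomized these tests and reached $O(m^\omega)$ time. For dense graphs, Kavitha, Mehlhorn and Michail~\cite{KMM} obtained faster algorithms with approximation factor $3$ or more.

The \emph{stretch} $\str_T(e)$ of an edge of positive weight is the weight of the tree path between its ends, divided by $w(e)$. Trees of low stretch are known to give light cycle bases~\cite{ELR}. We will use them in an exact algorithm.

\begin{theorem}[Elkin, Emek, Spielman and Teng~\cite{EEST}]\label{thm:eest}
In a connected multigraph with $O(m)$ edges of positive weight, a spanning tree $T$ with $\sum_e\str_T(e)=O(m\log^3m)$ can be found in $\Ot(m)$ time.
\end{theorem}

\subsection{Matrix operations}

We let $\omega\in(2,3]$ be any constant such that $d\times d$ matrices over $\ZZ$ can be multiplied in $O(d^\omega)$ operations. Every constant larger than $9/4$ qualifies. This was proved over $\mathbb{C}$ in~\cite{openai} and over all fields in~\cite{ABZ}.\footnote{A preprint~\cite{sun} claims that every constant larger than $2$ qualifies. We have not verified this claim and do not use it. It would turn both Theorem~\ref{thm:main} and the bound of~\cite{DNR} into $m^{2+o(1)}$. Theorems~\ref{thm:integer} and~\ref{thm:approx} do not involve $\omega$.}

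Linear algebra is carried out over a field $\FF$ with $2^k$ elements, where $k$ is a sufficiently large constant times $\log m$. Field operations cost $\Ot(1)$, and passing from $\ZZ$ to $\FF$ changes no ranks. All matrices have size polynomial in $m$. When a statement about matrices is read on its own, one may take $m=d$.

A matrix is \emph{$d$-fast} if it has $O(d)$ rows and columns, and both it and its transpose can be applied to a vector in $\Ot(d)$ time. Examples with $O(d)$ rows and columns are matrices with $\Ot(d)$ nonzero entries and Vandermonde matrices~\cite{pan}. Submatrices of a $d$-fast matrix and products of two $d$-fast matrices are $d$-fast.

The \emph{column rank profile} of a matrix is the set of columns that are not in the span of earlier columns. For a matrix with $r$ independent rows and $c$ columns, it can be found in $O(cr^{\omega-1})$ field operations~\cite{JPS}. The input-sparsity algorithms for a column basis~\cite{CKL} and for the rank profile~\cite{SY} still spend time $r^\omega$ on a matrix of rank $r$. The rank alone is cheaper.

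\begin{theorem}[Wiedemann~\cite{wiedemann}; Kaltofen and Saunders~\cite{KS}]\label{thm:wied}
The rank of a $d$-fast matrix, and a uniformly random vector of its kernel, can be computed w.h.p.\ in $\Ot(d^2)$ time.
\end{theorem}

We also need two facts behind the block Krylov method. A convenient restatement appears in~\cite[Section~4]{giesbrecht}.

\begin{theorem}[Eberly et al.~{\cite[Sections 2 and 4, and Appendix]{EGGSV}}]\label{thm:eggsv}
Let $d=qs$, and let $\bU\in\FF^{d\times s}$ consist of $q$ stacked copies of the $s\times s$ identity matrix.
\begin{enumerate}
\item[(a)] There are random $d$-fast matrices $\bP_1,\bP_2$, generated in $\Ot(d)$ time, with the following property. If $\bA\in\FF^{d\times d}$ is nonsingular, then w.h.p.\ $\bB=\bP_1\bA\bP_2$ is nonsingular, and so are
\[
\bK=[\,\bU\mid \bB\bU\mid\dots\mid \bB^{q-1}\bU\,]\quad\text{and}\quad
\bL=[\,\bU\mid \bB^{\top}\bU\mid\dots\mid (\bB^{\top})^{q-1}\bU\,]^{\top}.
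\]
\item[(b)] A nonsingular $d\times d$ block Hankel system with $s\times s$ blocks and $s$ right-hand sides can be solved in $\Ot(qs^\omega)$ time.
\end{enumerate}
\end{theorem}

From these facts, Eberly et al.\ derived an $\Ot(d^{3-1/(\omega-1)})$ algorithm for inverting a $d$-fast matrix. Casacuberta and Kyng~\cite{CK} improved it using rectangular matrix multiplication.

\subsection{Homology}

Let $K$ be a connected simplicial complex with $1$-skeleton $G$. Simplices of dimension above two play no role, so we assume there are none. A graph with $m$ edges has $O(m^{3/2})$ triangles, so $K$ has $N=O(m^{3/2})$ simplices. The boundaries of the $2$-simplices span a subspace $\Bone\subseteq\Zone$. The first homology group is $\Zone/\Bone$, and $g$ is its dimension. A \emph{homology basis} is a set of $g$ cycles whose classes span this quotient. We write $\OPT$ for the least weight of a homology basis. If $K$ is a graph, then $g=\nu$ and we recover the minimum cycle basis problem.

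Erickson and Whittlesey~\cite{EW} solved the problem on surfaces, where faster algorithms are now known for small genus~\cite{BCFN}. General complexes were treated by Chen and Freedman~\cite{CF}, Dey, Sun and Wang~\cite{DSW}, Busaryev et al.~\cite{BCCDW}, and Dey, Li and Wang~\cite{DLW}. The last of these algorithms is deterministic and, as analyzed in~\cite{DNR}, takes $O(Nm^{\omega-1}+nmg)$ time. The three randomized algorithms of~\cite{DNR} take $\Ot(m^\omega)$, $O(Nm^{\omega-1})$ and $\Ot(N^2g+Nmg^2+mg^3)$ time.

\subsection{Matroids}

Independence of homology classes defines a matroid on the cycles. We use its greedy property in the following form. Fix a nondecreasing function $\phi\colon[0,\infty)\to[0,\infty]$, and call $\kappa(C)=\phi(w(C))$ the \emph{cost} of $C$. Except in Theorem~\ref{thm:approx}, the cost is the weight. For a family $S$ of cycles, let $\kappa(S)$ be its total cost, and put
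\[
V_t(S)=\Bone+\spn\{C\in S:\kappa(C)\le t\}.
\]
In particular $V_{-1}(S)=\Bone$. We say that $S$ \emph{covers} a cycle $C$ if $C\in V_{\kappa(C)}(S)$. Then $S$ covers every member of $S'$ exactly when $V_t(S')\subseteq V_t(S)$ for all $t$, so covering is transitive. By Lemma~\ref{lem:horton}, $\Omega$ covers all cycles.

\begin{lemma}\label{lem:cover}
Let a homology basis $\HH$ cover a family $S$ whose classes span $\Zone/\Bone$. For every $t$, $\HH$ has at most as many members of cost above $t$ as $S$ has. Hence $\kappa(\HH)\le\kappa(S)$. In particular, a homology basis that covers $\Omega$ has minimum cost.
\end{lemma}
\begin{proof}
The first number equals $\dim\Zone/V_t(\HH)$. This is at most $\dim\Zone/V_t(S)$, which is at most the second number. Integrating over $t\ge0$ gives $\kappa(\HH)\le\kappa(S)$. A basis that covers $\Omega$ covers every other homology basis.
\end{proof}

The next lemma is the sampling argument of Karger, Klein and Tarjan~\cite{KKT}, which Karger~\cite{karger} extended to matroids. A \emph{half-sample} of a family keeps each member independently with probability $1/2$.

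\begin{lemma}\label{lem:sample}
Let $S$ be a family of polynomially many cycles, $R$ a half-sample of $S$, and $X\subseteq\Zone$ a fixed subspace of codimension $r$. W.h.p., only $O(r\log m)$ members $C$ of $S$ satisfy
\[
C\notin X+\spn\{C'\in R:\kappa(C')\le\kappa(C)\}.
\]
\end{lemma}
\begin{proof}
Scan $S$ in order of cost, tossing the coin of each cycle when it is reached. Call a cycle \emph{fresh} if it is outside the span of $X$ and the cycles kept before it. Every cycle counted in the lemma is fresh. Once $r$ fresh cycles have been kept, no further cycle is fresh. W.h.p., every run of consecutive fresh cycles that are all discarded has length $O(\log m)$.
\end{proof}

A \emph{sample chain} of $S$ is a sequence $S_0\subseteq S_1\subseteq\dots\subseteq S_L=S$ in which each $S_{i-1}$ is a half-sample of $S_i$. We take $L=\Theta(\log m)$, so that $S_0=\emptyset$ w.h.p.

\section{Algorithms for sparse matrices}\label{sec:matrix}

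For $1\le t=O(d)$, put
\[
\tau(d,t)=d^2+d\,(dt)^{1-1/\omega}.
\]
This is always $O(d^{3-2/\omega})$, and it is $O(d^2)$ when $t\le d^{1/(\omega-1)}$. The block size $s=\lceil(dt)^{1/\omega}\rceil$ satisfies $s=O(d)$ and
\begin{equation}\label{eq:balance}
d^2+d^2t/s+ds^{\omega-1}=O(\tau(d,t)).
\end{equation}

\subsection{Inversion}

In the notation of Theorem~\ref{thm:eggsv}, the matrix $\bH=\bL\bB\bK$ is block Hankel, with blocks $\bU^\top\bB^{i+j+1}\bU$ for $0\le i,j<q$. The algorithms of~\cite{EGGSV,CK} evaluate $\bB^{-1}=\bK\bH^{-1}\bL$. Their expensive step is forming or applying $\bH^{-1}$, which is no longer block Hankel. We show that if the Krylov sequences are made twice as long, the middle factor can itself be chosen block Hankel.

Since $\bK$ is nonsingular, there are unique $s\times s$ matrices $\bF_0,\dots,\bF_q$ with
\begin{equation}\label{eq:F}
\bF_q=\bI,\qquad\sum_{a=0}^q\bB^a\bU\bF_a=0.
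\end{equation}
Let $[\,\bQ_0\mid\dots\mid\bQ_{q-1}\,]$ be the last block row of $\bH^{-1}$, and put $\bG_k=\sum_{a+b=k}\bF_a\bQ_b$. Thus $\bG_k=0$ for $k\ge2q$.

\begin{lemma}\label{lem:identity}
$\displaystyle \bB^{-1}=\sum_{i,j\ge0}\bB^i\,\bU\,\bG_{i+j+1}\,\bU^\top\bB^j$.
\end{lemma}
\begin{proof}
Let $\bR_0,\dots,\bR_{q-1}$ be the block rows of $\bK^{-1}$, so that $\sum_i\bB^i\bU\bR_i=\bI$. Multiply this equation by $\bB$ on the right. Separately, multiply it by $\bB$ on the left and eliminate $\bB^q\bU$ using~\eqref{eq:F}. As $\bK$ is nonsingular, comparing the two results gives the companion recurrence $\bR_i\bB=\bR_{i-1}-\bF_i\bR_{q-1}$ for $1\le i<q$. By downward induction,
\begin{equation}\label{eq:R}
\bR_i=\sum_{a=i+1}^{q}\bF_a\bR_{q-1}\bB^{a-1-i}\qquad(0\le i<q).
\end{equation}
The last block row of the identity $\bH^{-1}\bL=\bK^{-1}\bB^{-1}$ reads
\begin{equation}\label{eq:Q}
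\sum_{b=0}^{q-1}\bQ_b\bU^\top\bB^b=\bR_{q-1}\bB^{-1}.
\end{equation}
The sum in the lemma equals
\[
\sum_{a=0}^q\ \sum_{b=0}^{q-1}\ \sum_{i=0}^{a+b-1}\bB^i\bU\bF_a\bQ_b\bU^\top\bB^{a+b-1-i}.
\]
In the terms with $i\ge a$, write $i=a+c$ with $0\le c<b$. By~\eqref{eq:F}, these terms add up to
\[
\sum_{b=0}^{q-1}\sum_{c=0}^{b-1}\bB^c\Bigl(\sum_{a=0}^q\bB^a\bU\bF_a\Bigr)\bQ_b\bU^\top\bB^{b-1-c}=0.
\]
By~\eqref{eq:Q} and~\eqref{eq:R}, the terms with $i<a$ add up to
\[
\sum_{i=0}^{q-1}\bB^i\bU\sum_{a=i+1}^q\bF_a\bR_{q-1}\bB^{-1}\bB^{a-1-i}
=\sum_{i=0}^{q-1}\bB^i\bU\bR_i\bB^{-1}=\bB^{-1}.\qedhere
\]
\end{proof}

The inner sums over $j$ are the intermediate values of a single run of Horner's rule, so they can all be computed together.

\begin{algorithm}[H]
\caption{Computing $t$ columns of $\bA^{-1}$}\label{alg:inverse}
\begin{algorithmic}[1]
\State Set $s\gets\lceil(dt)^{1/\omega}\rceil$. Pad $\bA$ with an identity block to order $qs$, where $q=O(d/s)$.
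\State Set $\bB\gets\bP_1\bA\bP_2$ and $\bX\gets\bP_1\bJ$, where $\bJ$ consists of the $t$ relevant unit columns.
\State Compute $\bU^\top\bB^i\bU$ for $1\le i\le2q$.\label{l:seq}
\State Compute the matrices $\bF_a$, $\bQ_b$ and $\bG_k$.\label{l:pade}
\State Set $\bW_{2q-1}\gets0$ and $\bY_{2q-1}\gets0$.
\For{$i=2q-2,\dots,0$}
\State $\bW_i\gets\bG_{i+1}\bU^\top+\bW_{i+1}\bB$\label{l:W}
\State $\bY_i\gets\bU(\bW_i\bX)+\bB\bY_{i+1}$\label{l:Y}
\EndFor
\State \Return $\bP_2\bY_0$, without the padding rows.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:inverse}
Any $t$ columns, or any $t$ rows, of the inverse of a nonsingular $d$-fast matrix can be computed w.h.p.\ in $\Ot(\tau(d,t))$ time.
\end{theorem}
\begin{proof}
By transposition it suffices to treat columns. In Algorithm~\ref{alg:inverse} we have $\bW_i=\sum_j\bG_{i+j+1}\bU^\top\bB^j$ and $\bY_0=\sum_i\bB^i\bU\bW_i\bX$. By Lemma~\ref{lem:identity}, the output is $\bP_2\bB^{-1}\bP_1\bJ=\bA^{-1}\bJ$.

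Line~\ref{l:seq} uses $O(qs)$ products of a $d$-fast matrix with a vector. Multiplying~\eqref{eq:F} by $\bL\bB$ shows that the stacked matrices $\bF_0,\dots,\bF_{q-1}$ solve the system with matrix $\bH$ and right-hand side $-\bL\bB^{q+1}\bU$, whose blocks were found in Line~\ref{l:seq}. The $\bQ_b$ come from one system with the block Hankel matrix $\bH^\top$. The $\bG_k$ are the coefficients of a product of two $s\times s$ polynomial matrices of degree at most $q$. Hence Line~\ref{l:pade} takes $\Ot(qs^\omega)$ time.

Each $\bW_i$ has $s$ rows and each $\bY_i$ has $t$ columns. So Line~\ref{l:W} and the product $\bW_i\bX$ use $O(s)$ matrix-vector products, and the rest of Line~\ref{l:Y} uses $O(t)$. The total time is $\Ot(qsd+qs^\omega+qtd)$, and~\eqref{eq:balance} applies.
\end{proof}

\subsection{Column rank profile}

Let $\bM=[\,\bM_0\mid\bM'\,]$ be a $d$-fast matrix of full row rank in which $\bM_0$ has independent columns. Let $t\ge1$ be the number of rows minus the number of columns of $\bM_0$. We first locate a few cut points by binary search with Wiedemann's algorithm, as Chen and Kerber~\cite{CKer} do for persistent homology. One call of Algorithm~\ref{alg:inverse} then decouples the pieces.

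\begin{algorithm}[H]
\caption{Column rank profile of $[\,\bM_0\mid\bM'\,]$}\label{alg:profile}
\begin{algorithmic}[1]
\State Set $s\gets\lceil(dt)^{1/\omega}\rceil$ and $k\gets\lceil t/s\rceil$.
\State Cut $\bM'$ into consecutive blocks $\bM_1,\dots,\bM_k$ so that $\bM_j$ raises the rank by $r_j\in[1,s]$. Let $c_j$ be the number of columns of $\bM_j$.\label{l:cut}
\State Let $\bR_j$ be a random diagonal matrix times a $c_j\times r_j$ Vandermonde matrix with distinct nodes.
\State Set $\bA\gets[\,\bM_0\mid\bM_1\bR_1\mid\dots\mid\bM_k\bR_k\,]$. Compute the last $t$ rows of $\bA^{-1}$, and let $\bY_j$ consist of the $r_j$ rows that correspond to $\bM_j\bR_j$.
\State \Return the columns of $\bM_0$ and, for each $j$, the columns of $\bM_j$ indexed by the column rank profile of $\bY_j\bM_j$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:profile}
Algorithm~\ref{alg:profile} computes the column rank profile of $\bM$ w.h.p.\ in $\Ot(\tau(d,t))$ time. In particular, the column rank profile of any $d$-fast matrix can be computed w.h.p.\ in $\Ot(d^{3-2/\omega})$ time.
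\end{theorem}
\begin{proof}
One column raises the rank by at most one. So binary search finds the shortest prefixes of $\bM'$ that raise the rank by $s,2s,\dots,(k-1)s$. By Theorem~\ref{thm:wied}, Line~\ref{l:cut} takes $\Ot(kd^2)$ time.

Let $X_j$ be the span of $\bM_0,\dots,\bM_j$. In a basis of $X_j/X_{j-1}$, the block $\bM_j$ becomes an $r_j\times c_j$ matrix $\overline{\bM}_j$ of rank $r_j$. Regard the diagonal entries in $\bR_j$ as variables. By the Cauchy--Binet formula, the coefficients of $\det(\overline{\bM}_j\bR_j)$ are the maximal minors of $\overline{\bM}_j$, each multiplied by a nonzero Vandermonde determinant. So this polynomial is nonzero, and by the Schwartz--Zippel lemma its value is nonzero w.h.p. Consequently, for every $j$, the first $j+1$ blocks of $\bA$ form a basis of $X_j$.

It follows that $\bA$ is nonsingular and that the restriction of $\bY_j$ to $X_j$ has kernel $X_{j-1}$. A column of $\bM_j$ therefore depends on the earlier columns of $\bM$ exactly when its image depends on the earlier columns of $\bY_j\bM_j$. This proves correctness.

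The matrix $\bA=\bM\cdot\diag(\bI,\bR_1,\dots,\bR_k)$ is $d$-fast, so Theorem~\ref{thm:inverse} gives all $\bY_j$ in $\Ot(\tau(d,t))$ time. The products $\bY_j\bM_j$ take $\Ot(td)$ time in total. Their rank profiles take $\Ot(\sum_jc_js^{\omega-1})=\Ot(ds^{\omega-1})$ time. Now use~\eqref{eq:balance}. For an arbitrary $d$-fast matrix, append an identity matrix on the right and let $\bM_0$ be empty.
\end{proof}

\subsection{An arbitrary column basis}

If any basis will do, nearly quadratic time is enough. Let $[\,\bM_0\mid\bM_1\,]$ be $d$-fast, where $\bM_1$ has $c\ge1$ columns, and put $h=\sum_{j=1}^c1/j$.

\begin{algorithm}[H]
\caption{Basis of the columns of $\bM_1$ modulo the span of $\bM_0$}\label{alg:extend}
\begin{algorithmic}[1]
\State $I\gets\emptyset$
\For{$\Theta(\log^2m)$ rounds}
\State Choose $j\in\{1,\dots,c\}$ with probability $1/(jh)$.
\State Choose a uniformly random set $S$ of $j$ columns of $\bM_1$.
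\State Compute a uniformly random kernel vector $x$ of $[\,\bM_0\mid I\mid S\,]$.
\State Add to $I$ the columns of $S$ whose coordinates in $x$ are zero.
\EndFor
\State \Return $I$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:extend}
Algorithm~\ref{alg:extend} runs in $\Ot(d^2)$ time. W.h.p., it returns columns of $\bM_1$ that form a basis of $\spn(\bM_0,\bM_1)/\spn(\bM_0)$.
\end{theorem}
\begin{proof}
The time bound follows from Theorem~\ref{thm:wied}. Fix a round, and work modulo $\spn(\bM_0,I)$. Call $z\in S$ \emph{essential} if it is outside the span of $S\setminus\{z\}$. The coordinate of an essential column is zero in every kernel vector. The coordinate of any other column of $S$ is zero with probability $1/|\FF|$. So w.h.p.\ exactly the essential columns are added, and these are independent.

Let $\rho_j$ be the expected rank of a random set of $j$ columns of $\bM_1$. Then $\rho_0=0$, and $\rho_c$ is the number of columns still missing from $I$. Deleting a random member from a random $j$-set leaves a random $(j-1)$-set, and it lowers the rank exactly when that member is essential. Given $j$, the expected number of essential columns is thus $j(\rho_j-\rho_{j-1})$. (This count is an instance of the sampling lemma of G\"artner and Welzl~\cite{GW}.) Averaging over $j$ gives
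\[
\sum_{j=1}^c\frac{j(\rho_j-\rho_{j-1})}{jh}=\frac{\rho_c}{h}.
\]
Each round therefore multiplies the expected number of missing columns by $1-1/h$. Since $h=O(\log m)$, Markov's inequality shows that w.h.p.\ none is missing at the end.
\end{proof}

\begin{lemma}\label{lem:boundary}
A basis $\DD$ of $\Bone$ consisting of boundaries of $2$-simplices can be found w.h.p.\ in $\Ot(m^2)$ time.
\end{lemma}
\begin{proof}
Take a sample chain $S_0\subseteq\dots\subseteq S_L$ of these boundaries. Suppose that $\DD$ is a basis of $\spn S_{i-1}$. Use Theorem~\ref{thm:wied} to draw a random vector $y\in\FF^E$ orthogonal to $\DD$. W.h.p., the members of $S_i$ outside $\spn\DD$ are exactly those not orthogonal to $y$. We find them in $\Ot(N)$ time. By Lemma~\ref{lem:sample} with $X=0$ and constant costs, there are $\Ot(m)$ of them. Each has three edges, so Theorem~\ref{thm:extend} extends $\DD$ to a basis of $\spn S_i$ in $\Ot(m^2)$ time.
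\end{proof}

\section{Cycles, low-stretch trees and sparsity}\label{sec:sparse}

When the greedy algorithm examines a cycle $C$, all lighter cycles already lie in the current span. The light terms of~\eqref{eq:fund} can then be dropped. For a spanning tree $T$, define
\[
C^T=\{e\in C\setminus T: w(T[e])>w(C)\},\qquad \widehat C=\sum_{e\in C^T}T[e].
\]
We call $\widehat C$ the \emph{truncation} of $C$. In the coordinates given by $T$, it has $|C^T|$ nonzero entries. We now choose $T$ to make these numbers small. For $\ell\colon E\to\mathbb{R}_{\ge0}$, write $\|\ell\|=\sum_e\ell(e)w(e)$.

\begin{lemma}\label{lem:tree}
There is an $\alpha=O(\log^3m)$ such that, given $\ell\colon E\to\mathbb{R}_{\ge0}$, one can find in $\Ot(m)$ time a spanning tree $T$ with
\[
\sum_{e\notin T}\ell(e)\,w(T[e])\le\alpha\|\ell\|,
\]
and with $w(T[e])=0$ for every edge $e\notin T$ of weight zero.
\end{lemma}
\begin{proof}
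Put a maximal forest of zero-weight edges into $T$ and contract it. An edge $e$ that becomes a loop satisfies $w(T[e])=w(e)$, however $T$ is completed. This includes all remaining edges of weight zero. Replace every other edge $e$ by $1+\lfloor m\,\ell(e)w(e)/\|\ell\|\rfloor$ parallel copies, or by one copy if $\|\ell\|=0$. This gives at most $2m$ edges, and we complete $T$ using Theorem~\ref{thm:eest}. Summing over the edges that are not loops, we get $\sum_e\ell(e)w(e)\str_T(e)=O(\log^3m)\|\ell\|$. Finally, such an edge $e\notin T$ has $w(T[e])=w(e)(1+\str_T(e))$.
\end{proof}

\begin{theorem}\label{thm:sparse}
Let $S$ be a family of cycles and let $\mu\colon E\to\mathbb{R}_{\ge0}$. There is a spanning tree $T$ such that
\[
\text{(a)}\quad\sum_{C\in S}|C^T|\le2\alpha|S|,\qquad\qquad
\text{(b)}\quad\sum_{e\notin T}\mu(e)\,w(T[e])\le2\alpha\|\mu\|.
\]
If $S=\Omega$, or if $S$ is a list of $\Ot(m)$ elementary cycles, then $T$ and all the sets $C^T$ with $C\in S$ can be computed in $\Ot(nm)$ time.
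\end{theorem}
\begin{proof}
Let $\ell(e)$ be the sum of $1/w(C)$ over the cycles $C\in S$ of positive weight that contain $e$. Each such cycle contributes exactly $1$ to $\|\ell\|$, so $\|\ell\|\le|S|$. Apply Lemma~\ref{lem:tree} to $\ell/\|\ell\|+\mu/\|\mu\|$. This gives (b), and the same inequality with $\ell$ in place of $\mu$. A summand with denominator zero is omitted. In that case the function is supported on edges of weight zero, and both sides of its inequality vanish.

If $w(C)=0$, then $C^T$ is empty. Otherwise $|C^T|\le\sum_{e\in C\setminus T}w(T[e])/w(C)$. Hence
\[
\sum_{C\in S}|C^T|\le\sum_{e\notin T}\ell(e)\,w(T[e])\le2\alpha|S|.
\]

The time bound is immediate for an explicit list. For $S=\Omega$, we process each tree $T_v$ separately. Dijkstra's algorithm and lowest common ancestor queries give the weights of its fundamental cycles in $\Ot(m)$ time. Their contributions to $\ell$ are additions along tree paths, which also take $\Ot(m)$ time. Once $T$ is known, label each edge $e\notin T$ with $w(T[e])$ and each edge of $T$ with $0$. Using a heavy path decomposition of $T_v$, we can find the largest label on a path of $T_v$ in $\Ot(1)$ time. If that label exceeds $w(C)$, we report its edge and recurse on the two remaining subpaths. This lists $C^T$ in $\Ot(1+|C^T|)$ time, and (a) bounds the total.
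\end{proof}

\section{An algorithm for minimum homology basis}\label{sec:main}

We first compute the boundary basis $\DD$ of Lemma~\ref{lem:boundary}. This gives $g=\nu-|\DD|$, and we assume that $g\ge1$.

The algorithm repeatedly improves a homology basis $\HH$. It stores $\HH$ together with \emph{test vectors}, a randomized form of de Pina's support vectors (compare~\cite{amaldi}). For each $t$, the test vector $y_t$ is a uniformly random linear map $\Zone\to\FF$ that vanishes on $V_t(\HH)$. The test vectors need not be independent of each other. Since $V_t(\HH)$ changes only at the costs of members of $\HH$, we store $y_t$ only for these costs and for $t=-1$. Each is stored as a vector in $\FF^E$. For any fixed cycle $C$, w.h.p.,
\begin{equation}\label{eq:test}
\HH\text{ covers }C\iff y_{\kappa(C)}(C)=0.
\end{equation}

\subsection{The refinement step}

The procedure \Refine{} takes a list $S$ of $\Ot(m)$ elementary cycles and returns a homology basis that covers $S$. Lines~\ref{l:select} and~\ref{l:tests} will be implemented in two ways, in Theorem~\ref{thm:main} and in Lemma~\ref{lem:levels}.

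\begin{algorithm}[H]
\caption{$\Refine(S)$}\label{alg:refine}
\begin{algorithmic}[1]
\State Let $\mu(e)$ be one plus the number of members of $\DD$ and of $S$ that contain $e$. Compute the tree $T$ of Theorem~\ref{thm:sparse} for $S$ and $\mu$.
\State Form a matrix $\bM$ with rows indexed by $E\setminus T$. Its columns are the members of $\DD$, with cost $-1$; the fundamental cycles of $T$, with their own costs; and the truncations $\widehat C$ for $C\in S$, where $\widehat C$ is given the cost $\kappa(C)$.
\State Sort the columns by cost, placing fundamental cycles before truncations of equal cost. Columns of the same cost and the same kind form a \emph{group}.
\State From each group, select a basis of its span modulo the span of all earlier groups.\label{l:select}
\State Let $\HH$ consist of the selected columns outside $\DD$, with each $\widehat C$ replaced by $C$.
\State \Return $\HH$ and its test vectors.\label{l:tests}
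\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:refine}
The matrix $\bM$ has full row rank, $\Ot(m)$ columns and $\Ot(m)$ nonzero entries, and it is built in $\Ot(m^2)$ time. For any selection in Line~\ref{l:select}, $\HH$ is a homology basis of elementary cycles that covers $S$. Moreover, $V_t(\HH)$ is the span of the columns of $\bM$ of cost at most $t$.
\end{lemma}
\begin{proof}
The fundamental cycles are the unit vectors, so $\bM$ has full row rank. The columns from $\DD$ have at most three nonzero entries each, and Theorem~\ref{thm:sparse} bounds the remaining entries and the time.

The difference $C-\widehat C$ is a sum of fundamental cycles of weight at most $w(C)$, and hence of cost at most $\kappa(C)$. They all lie in groups before that of $\widehat C$. By induction on the groups, replacing every $\widehat C$ by $C$ changes neither the span of any initial sequence of groups nor the class of any column modulo the earlier groups. So for every $t\ge-1$, the set $\DD$ and the members of $\HH$ of cost at most $t$ form a basis of the span of the columns of cost at most $t$. This span contains each $C\in S$ with $\kappa(C)\le t$, and for $t=\infty$ it is $\Zone$.
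\end{proof}

\subsection{The main loop}

There are too many candidates to pass all of $\Omega$ to \Refine{}. We follow a sample chain instead, and pass only those candidates that the current basis fails to cover.

\begin{algorithm}[H]
\caption{Algorithm for a homology basis of minimum cost}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the tree $T_0$ of Theorem~\ref{thm:sparse} for $S=\Omega$ and $\mu\equiv1$, and the sets $C^{T_0}$ for $C\in\Omega$.
\State Draw a sample chain $\Omega_0\subseteq\dots\subseteq\Omega_L=\Omega$.
\State $(\HH,y)\gets\Refine(\FC)$, where $\FC$ is the set of fundamental cycles of $T_0$.
\For{$i=1,\dots,L$}
\State $S_i\gets\bigl\{C\in\Omega_i:\ \sum_{e\in C^{T_0}}y_{\kappa(C)}(T_0[e])\ne0\bigr\}$\label{l:viol}
\State $(\HH,y)\gets\Refine(\HH\cup S_i)$
\EndFor
\State \Return $\HH$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:loop}
W.h.p., Algorithm~\ref{alg:main} returns a homology basis of minimum cost. It makes $O(\log m)$ calls to \Refine{}, each on $\Ot(m)$ elementary cycles, and spends $\Ot(m^2)$ time outside these calls. If $\kappa=w$, then each list passed to \Refine{} has total weight $\Ot(w(E))$.
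\end{lemma}
\begin{proof}
We claim that $\HH$ covers $\FC\cup\Omega_i$ after round $i$. This holds for $i=0$, since $\Omega_0=\emptyset$. Consider round $i\ge1$ and a candidate $C$. As $\HH$ covers $\FC$, the map $y_{\kappa(C)}$ vanishes on every $T_0[e]$ of weight at most $w(C)$. By~\eqref{eq:fund}, the sum in Line~\ref{l:viol} equals $y_{\kappa(C)}(C)$. So by~\eqref{eq:test}, $S_i$ consists of the members of $\Omega_i$ that $\HH$ does not cover. The claim now follows from Lemma~\ref{lem:refine} and transitivity. The final basis covers $\Omega$, so it has minimum cost by Lemma~\ref{lem:cover}.

Next we bound $S_i$. Let $r_t$ be the number of members of $\FC$ of cost above $t$. The subspace $V_t(\FC)$ has codimension at most $r_t$. At the start of round $i$, the basis $\HH$ covers $\FC\cup\Omega_{i-1}$. So every $C\in S_i$ with $\kappa(C)>t$ satisfies
\[
C\notin V_t(\FC)+\spn\{C'\in\Omega_{i-1}:\kappa(C')\le\kappa(C)\}.
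\]
There are at most $m+1$ different subspaces $V_t(\FC)$, and they do not depend on the sample chain. By Lemma~\ref{lem:sample}, w.h.p.\ and for all $t$ at once, $S_i$ has $O(r_t\log m)$ members of cost above $t$. Taking $t=-1$ gives $|S_i|=\Ot(m)$. If $\kappa=w$, integrating over $t\ge0$ gives $w(S_i)=O(\log m)\,w(\FC)$. Also, $w(\HH)\le w(\FC)$ by Lemma~\ref{lem:cover}, and $w(\FC)\le2\alpha\,w(E)$ by Theorem~\ref{thm:sparse}(b).

It remains to bound the time of a round outside \Refine{}. For one test vector, all values $y_t(T_0[e])$ are obtained in $\Ot(m)$ time from its sums along the root paths of $T_0$. There are at most $g+1$ test vectors. Line~\ref{l:viol} then takes $\Ot(nm)$ time by Theorem~\ref{thm:sparse}(a), and so does writing out the cycles of $S_i$.
\end{proof}

\begin{theorem}\label{thm:main}
For arbitrary non-negative weights, a minimum homology basis can be computed w.h.p.\ in
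\[
\Ot\bigl(m^2+m(mg)^{1-1/\omega}\bigr)
\]
time. This is $\Ot(m^2)$ if $g\le m^{1/(\omega-1)}$, and it is $\Ot(m^{3-2/\omega})$ for all $g$. In particular, a minimum cycle basis can be computed w.h.p.\ in $\Ot(m^{3-2/\omega})$ time.
\end{theorem}
\begin{proof}
Take $\kappa=w$. By Lemmas~\ref{lem:boundary} and~\ref{lem:loop}, it suffices to implement Lines~\ref{l:select} and~\ref{l:tests} of \Refine{} in $\Ot(\tau(m,g))$ time. By Lemma~\ref{lem:refine}, $\bM$ is $d$-fast for some $d=\Ot(m)$. Its column rank profile is a valid selection. We compute it by Theorem~\ref{thm:profile}, with $\bM_0$ formed by $\DD$ and with $t=g$.

The selected columns form a nonsingular $d$-fast matrix. Use Theorem~\ref{thm:inverse} to compute the last $g$ rows $a_1,\dots,a_g$ of its inverse. Let $t_j$ be the cost of the column that corresponds to $a_j$. By Lemma~\ref{lem:refine}, the rows $a_j$ with $t_j>t$ form a basis of the annihilator of $V_t(\HH)$. Choose independent uniform $\xi_1,\dots,\xi_g\in\FF$, and put $y_t=\sum_{j:\,t_j>t}\xi_ja_j$, extended by zeros on $T$. These suffix sums take $\Ot(gm)$ time in total.
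\end{proof}

\section{Nearly quadratic algorithms for minimum homology basis}\label{sec:quad}

The order of the columns within a group is irrelevant, so Algorithm~\ref{alg:extend} can replace the rank profile computation. For each cost $t$ that occurs in $\bM$, let $d_t$ be the number of nonzero entries in the rows $e$ with $\kappa(T[e])\ge t$. Always $d_t=\Ot(m)$.

\begin{lemma}\label{lem:levels}
\Refine{} can be implemented in $\Ot(m^2+\sum_td_t^2)$ time, without fast matrix multiplication.
\end{lemma}
\begin{proof}
Fix $t$. Let $\bM^{(t)}$ be obtained from $\bM$ by deleting the rows $e$ with $\kappa(T[e])<t$, and then all zero columns. Every remaining row contains a nonzero entry, so $\bM^{(t)}$ is $d_t$-fast. Deleting these rows amounts to working modulo unit columns of cost less than $t$. We may therefore make the selections for the at most two groups of cost $t$ inside $\bM^{(t)}$. By Theorem~\ref{thm:extend}, this takes $\Ot(d_t^2)$ time.

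By Lemma~\ref{lem:refine}, a map that vanishes on $V_t(\HH)$ is zero on the deleted coordinates. So $y_t$ is a random left kernel vector of the columns of $\bM^{(t)}$ of cost at most $t$, extended by zeros. Theorem~\ref{thm:wied} gives it in $\Ot(d_t^2)$ time. There are $\Ot(m)$ values of $t$, and each submatrix is extracted in $\Ot(m)$ time.
\end{proof}

With integer weights many different costs may occur, but the matrices $\bM^{(t)}$ shrink as $t$ grows.

\begin{theorem}\label{thm:integer}
If all weights lie in $\{0,1,\dots,W\}$, where $W\ge1$, then a minimum homology basis can be computed w.h.p.\ in $\Ot(Wm^2)$ time.
\end{theorem}
\begin{proof}
Take $\kappa=w$ and consider a call $\Refine(S)$. We have $w(\DD)\le3Wm$, and $w(S)=\Ot(Wm)$ by Lemma~\ref{lem:loop}. Hence $\|\mu\|=w(E)+w(\DD)+w(S)=\Ot(Wm)$. Row $e$ of $\bM$ has at most $\mu(e)$ nonzero entries. For $t\ge1$, Theorem~\ref{thm:sparse}(b) therefore gives
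\[
d_t\le\frac1t\sum_{e\notin T}\mu(e)\,w(T[e])=\Ot(Wm)/t.
\]
All costs are integers. Using $d_t=\Ot(m)$ for $t\le W$, we obtain
\[
\sum_td_t^2\le(W+2)\,\Ot(m^2)+\Ot(W^2m^2)\sum_{t>W}t^{-2}=\Ot(Wm^2).
\]
Lemmas~\ref{lem:boundary}, \ref{lem:loop} and~\ref{lem:levels} complete the proof.
\end{proof}

\begin{theorem}\label{thm:approx}
For arbitrary non-negative weights and $0<\varepsilon\le1$, a homology basis of weight at most $(1+\varepsilon)\OPT$ can be computed w.h.p.\ in $\Ot(m^2/\varepsilon)$ time.
\end{theorem}
\begin{proof}
If $\varepsilon<1/m$, use Theorem~\ref{thm:main} with $\omega=3$. Otherwise we begin with a rough estimate of $\OPT$. Let $T^*$ be a minimum spanning tree. Let $\lambda$ be the least edge weight such that $\DD$ and the cycles $T^*[e]$ with $w(e)\le\lambda$ span $\Zone$. In the coordinates of $T^*$, these vectors have $O(m)$ nonzero entries. So binary search with Theorem~\ref{thm:wied} finds $\lambda$ in $\Ot(m^2)$ time.

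No edge of $T^*[e]$ is heavier than $e$, so $\OPT\le gn\lambda\le m^2\lambda$. By~\eqref{eq:fund} and the minimality of $\lambda$, every homology basis uses an edge of weight at least $\lambda$. Hence $\lambda\le\OPT$.

Put $\delta=\varepsilon\lambda/(3m)$. For $x\le m^2\lambda$, let $\phi(x)$ be the least number of the form $\delta(1+\varepsilon/3)^j$, with integer $j\ge0$, that is at least $x$. For $x>m^2\lambda$, let $\phi(x)=\infty$. This function takes $O(\varepsilon^{-1}\log m)$ values. By Lemmas~\ref{lem:loop} and~\ref{lem:levels}, we find a basis $\HH$ of minimum cost in $\Ot(m^2/\varepsilon)$ time. Every cycle of a minimum weight basis $\HH^*$ has weight at most $m^2\lambda$, so
\[
w(\HH)\le\kappa(\HH)\le\kappa(\HH^*)\le(1+\varepsilon/3)\OPT+g\delta\le(1+\varepsilon)\OPT.\qedhere
\]
\end{proof}

Our algorithms list each cycle edge by edge. For this form of output, the last two theorems are optimal up to logarithmic factors when $W$ and $\varepsilon\le1/2$ are constant.

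\begin{proposition}\label{prop:output}
There are graphs with weights in $\{0,1\}$ in which every cycle basis of weight at most $\frac32\OPT$ has $\Omega(m^2)$ edges in total, counted with multiplicity.
\end{proposition}
\begin{proof}
Join two vertices by a path $P$ of $k$ edges of weight $0$, and by $k$ further paths, each with two edges of weight $1$. Then $m=3k$, $\nu=k$ and $\OPT=2k$. Every cycle of weight $2$ contains $P$, and every other nonzero cycle has weight at least $4$. A basis of weight at most $3k$ therefore contains $P$ in at least $k/2$ of its cycles.
\end{proof}

\section{Runtime comparison}\label{sec:compare}

The table gives worst-case exponents as $\omega$ approaches $9/4$. They are exponents of $m$ for the first two rows and of $d$ for the last two.

\begin{center}
\begin{tabular}{lll}
\toprule
Problem & Earlier & This paper\\
\midrule
Minimum homology or cycle basis, arbitrary weights & $2.25$ \cite{DNR,amaldi} & $19/9<2.112$\\
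Minimum homology or cycle basis, unit weights & $2.25$ \cite{DNR,amaldi} & $2$\\
Column rank profile of a sparse matrix & $2.25$ \cite{JPS,SY} & $19/9$\\
Inverse of a sparse matrix & $2.147$ \cite{CK} & $19/9$\\
\bottomrule
\end{tabular}
\end{center}

The exponent stated in~\cite{CK} is $2.2131$. The table entry comes from inserting the rectangular bound $\omega(1,k,1)\le1+k+1/(4k)$ for $k\ge1/2$, from~\cite{ABZ}, into their equation $\omega(1,k,1)=3-k$.

\paragraph{Comparison with the algorithms of Dhar et al.}
Theorem~\ref{thm:main} improves the bounds $\Ot(m^\omega)$ and $O(Nm^{\omega-1})$ by a polynomial factor for all values of $N$ and $g$. Since $\tau(m,g)=O(m^2g)$, it also subsumes the bound $\Ot(N^2g+Nmg^2+mg^3)$. That bound is nearly quadratic in $N$ for constant $g$. Ours is $m^{2+o(1)}$ up to $g=m^{4/5}$. With schoolbook matrix multiplication, Theorem~\ref{thm:main} gives $\Ot(m^{7/3})$ in place of $\Ot(m^3)$.

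\paragraph{Comparison with other algorithms.}
Theorem~\ref{thm:approx} improves both the factor and the running time of the $2$-approximation in~\cite{DLW}, which takes $O(N^\omega\sqrt{N\log N})$ expected time. We do not improve the deterministic bounds, the bounds for surfaces of small genus~\cite{BCFN}, or the coarse approximations for dense graphs~\cite{KMM}.

\section{Discussion}\label{sec:discuss}

A homology basis can now be optimized in nearly quadratic time if the weights are small integers, if $g\le m^{1/(\omega-1)}$, or if a factor $1+\varepsilon$ is allowed. A subquadratic bound is unlikely to be easy, even for unit weights and a compressed output. Edelsbrunner and Parsa~\cite{EP} showed that computing $g$ alone is as hard as computing the rank of a sparse matrix over $\ZZ$, for which the best bound we know is that of Theorem~\ref{thm:wied}.

We have not proved the bound $\Ot(m^2)$ for exact solutions with arbitrary weights and arbitrary $g$. A weighted variant of the reduction in~\cite{EP} shows that this bound would improve Theorem~\ref{thm:profile} for sparse matrices.

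\begin{proposition}\label{prop:reduction}
Let $\bM$ be a matrix over $\ZZ$ with at most $d$ rows, columns and nonzero entries. In $O(d)$ time one can build a complex with $O(d)$ simplices and integer weights at most $d+2$, such that the column rank profile of $\bM$ can be read off from the weights of any minimum homology basis.
\end{proposition}
\begin{proof}
Let $\bM$ have $c$ columns. Take hollow triangles that share one vertex: a loop $R_i$ of weight $c+1$ for each row $i$, and a loop $C_j$ of weight $j$ for each column $j$. For each $j$, attach a disc along the closed walk that traverses $C_j$ and then each $R_i$ with $\bM_{ij}=1$. Triangulate the disc as an annulus whose inner boundary has new vertices, followed by a cone. The number of simplices is linear in the length of the walk. Give all new edges weight $c+2$.

The classes of the $R_i$ form a basis of the homology, and in this basis the class of $C_j$ is column $j$ of $\bM$. A cycle of weight at most $c+1$ is a disjoint union of loops, and every heavier cycle is covered by the $R_i$. So the greedy basis of the loops covers all cycles. By Lemma~\ref{lem:cover}, every minimum basis has the same multiset of weights as this greedy basis. Its weights that are at most $c$ are the indices in the column rank profile.
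\end{proof}

The remaining gap between the exponents $2$ and $3-2/\omega$ in our algorithm comes only from Theorems~\ref{thm:inverse} and~\ref{thm:profile}, since every other step takes $\Ot(m^2)$ time. Nearly quadratic algorithms for the inverse and the column rank profile of a sparse matrix would close it.

\end{document}
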